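\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{\sc Theorem}
\newtheorem{pro}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newdefinition{rmk}{Remark}
\DeclareMathOperator{\PRV}{PRV}
\DeclareMathOperator{\PCV}{PCV}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{A short proof of the central limit theorem for the pre-averaged realized skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Koike and Liu obtained the joint stable limit of the pre-averaged quadratic and cubic variations of an It\^o semimartingale observed with noise at stochastic times. We give a short proof that uses only textbook martingale theory. It needs four moments of the noise instead of six, and only c\`adl\`ag volatility. An example shows that the original sampling assumption must be supplemented by a mild integrability condition. We also shorten the proof of the corresponding theorem without noise.
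\end{abstract}
\end{frontmatter}

\section{Introduction}

High-frequency prices allow one to measure the asymmetry of returns as well as their variance. \citet{ACJV} found that the sample skewness of intraday returns, the \textit{realized skewness}, helps to predict equity returns. If the log price $X$ is an It\^o semimartingale on $[0,T]$, a rescaling of this statistic estimates
\begin{equation}\label{skew}
\sum_{s\le T}(\Delta X_s)^3\Big/[X,X]_T^{3/2}.
\end{equation}
The cube is a borderline case for the distribution theory. The central limit theorem of \citet[Theorem 5.1.2]{JP} for sums of a function $f$ of the increments asks for $f''(x)=o(|x|)$ at the origin. \citet[Theorem 1]{KL} extended it to $f''(x)=O(|x|)$.

Noisy observations can be handled by pre-averaging \citep{PV,JLMPV}. On a regular grid, \citet{JPV} treated the square and the powers above three in the presence of jumps. \citet{K16} treated the square at endogenous times. The main theorem of \citet{KL}, their Theorem 3, is the joint limit of the square and the cube at such times. Its proof splits the cubic error into six terms. It imports the negligibility of the continuous cubic term from \citet{K17} and a small-jump estimate from \citet{K16}. The joint convergence itself is left as an analogue of Propositions 6.2 and 6.4--6.7 of the latter paper. We know of no other proof.

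This paper proves that theorem without using any earlier limit theorem for high-frequency statistics. Three observations keep the argument short.
\begin{enumerate}[noitemsep]
\item Regard the noise as a second coordinate of the increments. Both errors then telescope, and one $L^2$ inequality removes the small jumps from both.
\item The bracket over a pre-averaging window is almost known when the window opens. One summation by parts (Lemma \ref{avg}) uses this to remove the drift, remove the continuous cubic term and compute the asymptotic variance.
\item A change of measure only adds a drift. Stable convergence therefore reduces to the fact that a product martingale has mean one. No big and small blocks, orthogonality conditions or separate proof of asymptotic independence are needed.
\end{enumerate}

One qualification is necessary. Read literally, the sampling assumption of \citet{KL} lets the mean durations be inflated by long gaps that are almost never seen, and their theorem can then fail (Proposition \ref{sampling}(b)). We exclude this by an integrability condition, which is automatic under the strengthened assumption [SA1] in which their proof is carried out. All their other hypotheses are kept, weakened or dropped.

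Several ingredients are borrowed. Separating the large jumps and placing them in the initial $\sigma$-field is the standard method of \citet{J08} and \citet{JP}, also followed by \citet{K16} and \citet{KL}. The product martingale is that of \citet{McL}. The principle that insensitivity to drift yields stable convergence goes back to \citet{Roo}. The identity behind Lemma \ref{avg} is related to the Bartlett identities of \citet{Myk}.

Section \ref{sec2} states the result without noise, and Section \ref{sec3} states the main theorem. Section \ref{sec4} contains the proofs.

\section{The realized skewness without noise}\label{sec2}

On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ let
\[
X_t=X_0+\int_0^tb_sds+\int_0^t\sigma_sdB_s+(\delta1_{\{|\delta|\le1\}})\star(\mu-\nu)_t+(\delta1_{\{|\delta|>1\}})\star\mu_t .
\]
Here $B$ is a Brownian motion, $\mu$ is a Poisson random measure with compensator $\nu=dt\,\lambda(dz)$, $\delta$ is predictable, and $\star$ denotes integration against a random measure. We call a process locally bounded if it is bounded on each $[0,\rho_m)$ for some stopping times $\rho_m\uparrow\infty$.
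\begin{enumerate}[label={[H]}]
\item $b$ is progressive and locally bounded, and $\sigma$ is adapted and c\`adl\`ag. There are stopping times $\rho_m\uparrow\infty$ and deterministic $\gamma_m\in L^2(\lambda)$ with $|\delta(t,z)|\wedge1\le\gamma_m(z)$ for $t\le\rho_m$.
\end{enumerate}

We write $\to^{\mathcal S}$ for $\mathcal F$-stable convergence in law. Let $\Delta_n\to0$, $X^c=\int_0^\cdot\sigma_sdB_s$, $\Delta^n_iX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ and $\mathcal V^n(X,f)=\sum_{i\le T/\Delta_n}f(\Delta_i^nX)$. Let $(T_q)$ be stopping times exhausting the jumps of $X$. Take standard normal variables $U^0,U_q,U'_q$ and uniform variables $\kappa_q$ on $(0,1)$, independent of each other and of $\mathcal F$, and put
\[
\overline{\mathcal V}(f)=\sum_{T_q\le T}f'(\Delta X_{T_q})\big(\sqrt{\kappa_q}\,\sigma_{T_q-}U_q+\sqrt{1-\kappa_q}\,\sigma_{T_q}U_q'\big).
\]

\begin{thm}\label{thm1}
Assume {\rm[H]}. Let $f$ be $C^2$ with $f(0)=f'(0)=0$ and $f''(x)=O(|x|)$ as $x\to0$. Then
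\begin{multline*}
\Delta_n^{-1/2}\Big(\mathcal V^n(X,x^2)-[X,X]_T,\ \mathcal V^n(X,f)-\mathcal V^n(X^c,f)-\sum_{s\le T}f(\Delta X_s)\Big)\\
\to^{\mathcal S}\Big(\big(2\textstyle\int_0^T\sigma_s^4ds\big)^{1/2}U^0+\overline{\mathcal V}(x^2),\ \overline{\mathcal V}(f)\Big).
\end{multline*}
\end{thm}

This is Theorem 1 of \citet{KL}. When $f$ vanishes near the origin, $\mathcal V^n(X^c,f)$ is eventually zero and the statement is classical \citep[Theorem 5.5.1]{JP}. In Section \ref{pf1} we deduce the general case from this one. The main theorem does not depend on Theorem \ref{thm1}.

\section{Noisy observations at stochastic times}\label{sec3}

For each $n$, let $t_j=t_j^n$, $j\ge0$, be stopping times increasing to infinity, and put $N=\max\{j:t_j\le T\}$. We observe $Y_{t_j}=X_{t_j}+\epsilon_j$. The errors are defined on an extension of the basis. Given $\mathcal F$ they are independent, and $\epsilon_j$ has law $Q_{t_j}$. Here $Q_t(\omega,du)$ is a centered probability kernel such that $Q_\cdot(\cdot,A)$ is progressive for every Borel set $A$.

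\subsection{Construction of estimators}

Choose integers $k=k_n$ with $k\sqrt{\Delta_n}\to\theta\in(0,\infty)$. Let $g$ be continuous and piecewise $C^1$ on $[0,1]$, with piecewise Lipschitz derivative and $g(0)=g(1)=0$, and extend it by zero. Put $g_p=g(p/k)$, $\psi_1=\int g'^2$, $\psi_2=\int g^2$ and $\psi_3=\int g^3$, and assume $\psi_3\ne0$. For a process $V$ let $\overline V_i=\sum_pg_p(V_{t_{i+p}}-V_{t_{i+p-1}})$. The estimators are
\[
\PRV^n_T=\frac1{\psi_2k}\sum_{i=0}^{N-k+1}\overline Y_i^2-\frac{\psi_1}{2\psi_2k^2}\sum_{j=1}^N(Y_{t_j}-Y_{t_{j-1}})^2,\qquad
\PCV^n_T=\frac1{\psi_3k}\sum_{i=0}^{N-k+1}\overline Y_i^3 .
\]

\subsection{Asymptotic results}

\subsubsection{Notation}

Let $\alpha_t=\int u^2Q_t(du)$. Let $(\mathcal G_t)$ be the filtration obtained from $(\mathcal F_t)$ by adding $\sigma(\mu)$ at time zero. With $\phi_{u,v}(y)=\int_y^1u(x-y)v(x)dx$, set
\[
\Phi_{22}=\int_0^1\phi_{g,g}^2,\qquad\Phi_{12}=\int_0^1\phi_{g,g}\phi_{g',g'},\qquad\Phi_{11}=\int_0^1\phi_{g',g'}^2,
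\]
and, for $r,r'\in\{2,3\}$ and $v\in\{g,g'\}$,
\[
\Phi^+_{rr'}(v)=\int_0^1\phi_{g^{r-1},v}\,\phi_{g^{r'-1},v},\qquad
\Phi^-_{rr'}(v)=\int_0^1\phi_{v,g^{r-1}}\,\phi_{v,g^{r'-1}} .
\]
We have $\Phi_{22}^\pm(g)=\Phi_{22}$, and integration by parts gives $\Phi^\pm_{22}(g')=\Phi_{12}$.

\subsubsection{Assumptions}

Throughout, $G$ is an $(\mathcal F_t)$-adapted c\`adl\`ag process with $G_t>0$ and $G_{t-}>0$.
\begin{itemize}
\item[{[N]}] $\int u^4Q_t(du)$ is locally bounded and $\alpha$ is c\`adl\`ag.
\item[{[S]}] $t_0=o_P(\sqrt{\Delta_n})$ and
\[
\max_{0\le i<j\le(i+k)\wedge(N+1)}\Big|t_j-t_i-\Delta_n\sum_{p=i}^{j-1}G_{t_p}\Big|=o_P(\sqrt{\Delta_n}).
\]
\end{itemize}
Condition [S] is a law of large numbers for the durations $\tau_p=t_{p+1}-t_p$ within one window. It places no other restriction on their dependence on $X$ or its jumps.

Assumptions [A2] and [A3] of \citet{KL} imply [H] and [N] directly, and we do not need their [A4]. Their sampling assumption contains the following conditions.
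\begin{itemize}
\item[{[A1]}] For all $t>0$ and $a<1$, the mesh of the partition of $[0,t]$ by the $t_j$ is $o_P(\Delta_n^a)$. Outside a random set $\mathcal N^n$ of indices, $E[\tau_p|\mathcal G_{t_p}]=\Delta_nG^n_{t_p}$, where $G^n\to G$ locally uniformly in probability. For some $\kappa<1/2$, $\#\{p\in\mathcal N^n:p\le N\}=O_P(\Delta_n^{-\kappa})$.
\end{itemize}
The integrability condition mentioned in the Introduction is
\begin{itemize}
\item[{[U]}] $\max_{p\le N,\,p\notin\mathcal N^n}E[(\tau_p-\sqrt{\Delta_n})^+|\mathcal G_{t_p}]=o_P(\Delta_n)$.
\end{itemize}
Under [SA1] of \citet{KL} the left side is zero for large $n$. Condition [U] also holds if $\max_{p\le N}E[(\tau_p/\Delta_n)^{c}|\mathcal G_{t_p}]$ is tight for some $c>1$, as it is for the restricted discretization schemes discussed there.

\begin{pro}\label{sampling}
{\rm(a)} {\rm[A1]} and {\rm[U]} imply {\rm[S]}.

{\rm(b)} There is a model that satisfies {\rm[A1]--[A4]} as printed in \citet{KL} and for which \eqref{clt} below fails.
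\end{pro}

\subsubsection{Results}

\begin{thm}\label{main}
Assume {\rm[H]}, {\rm[N]} and {\rm[S]}. Then
\begin{equation}\label{clt}
\Delta_n^{-1/4}\Big(\PRV^n_T-[X,X]_T,\ \PCV^n_T-\sum_{s\le T}(\Delta X_s)^3\Big)^\top\to^{\mathcal S}\Gamma^{1/2}\zeta,
\end{equation}
where $\zeta$ is standard normal in $\mathbb R^2$ and independent of $\mathcal F$, and $\Gamma=(\Gamma^{rr'})_{r,r'=2,3}$ is given by
\begin{align*}
\Gamma^{rr'}&=\Gamma^c1_{\{r=r'=2\}}+\frac{rr'}{\psi_r\psi_{r'}}\sum_{s\le T}(\Delta X_s)^{r+r'-2}\Lambda_s^{rr'},\\
\Gamma^c&=\frac4{\psi_2^2}\int_0^T\Big(\theta\Phi_{22}\sigma_s^4G_s+\frac{2\Phi_{12}}\theta\sigma_s^2\alpha_s+\frac{\Phi_{11}}{\theta^3}\frac{\alpha_s^2}{G_s}\Big)ds,\\
\Lambda_s^{rr'}&=\theta\big\{\Phi^+_{rr'}(g)\sigma_s^2G_s+\Phi^-_{rr'}(g)\sigma_{s-}^2G_{s-}\big\}+\theta^{-1}\big\{\Phi^+_{rr'}(g')\alpha_s+\Phi^-_{rr'}(g')\alpha_{s-}\big\}.
\end{align*}
\end{thm}

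On $\{[X,X]_T>0\}$, the delta method now gives the mixed normal limit of $\PCV^n_T/(\PRV^n_T)^{3/2}$ around \eqref{skew}, which is Theorem 4 of \citet{KL}.

\begin{rmk}
We have corrected some misprints in \citet{KL}. The bias correction needs $k^2$ rather than $k$, as in \citet{K16}. The integrand of their $\Phi_{3-}$ lacks a square. Their labels $+$ and $-$ are interchanged, which makes no difference when $g(x)=g(1-x)$. Finally, their bound $n^\kappa$ in [A1] comes from the convention $\Delta_n=1/n$, so we write $\Delta_n^{-\kappa}$.
\end{rmk}

\section{Proofs}\label{sec4}

We write $\lesssim$ for an inequality up to a deterministic constant that does not depend on $n$ or on the summation indices. By the usual localization \citep[Section 4.4.1]{JP}, and after absorbing a compensator into $b$, we may assume that
\begin{equation}\label{SH}
X=X_0+\int_0^\cdot b_sds+X^c+\delta\star(\mu-\nu),\qquad|\delta(t,z)|\le\gamma(z),
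\end{equation}
where $b,\sigma,\gamma$ are bounded and $\gamma\in L^2(\lambda)$ is deterministic.

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}

We cut off $f$ near the origin, as is done for $f''=o(|x|)$ by \citet{J08} and \citet{Guo}. The bounds \eqref{Psi} are truncated forms of those in \citet{KL}.

Let $\chi$ be smooth, equal to one near $0$ and supported in $[-1,1]$. For $\varepsilon\le1$ put $h(x)=f(x)\chi(x/\varepsilon)$ and $|x|_\varepsilon=|x|\wedge\varepsilon$. The theorem holds for $f-h$. Also $\overline{\mathcal V}(h)\to^P0$ as $\varepsilon\to0$, since its conditional variance is $\lesssim\sum_{s\le T}|\Delta X_s|_\varepsilon^4$. So it is enough to prove, with constants independent of $\varepsilon$, that
\begin{equation}\label{aim}
\limsup_n\Delta_n^{-1/2}E\Big|\mathcal V^n(X,h)-\mathcal V^n(X^c,h)-\sum_{s\le T}h(\Delta X_s)\Big|\lesssim\Big(\int|\gamma|_\varepsilon^2d\lambda\Big)^{1/2}.
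\end{equation}

We have $|h^{(l)}(x)|\lesssim|x|_\varepsilon^{3-l}$ for $l\le2$. Put $\Psi(x,y)=h(x+y)-h(x)-h(y)$. Then
\begin{equation}\label{Psi}
|\Psi(x,y)|\lesssim(x^2+|xy|)|y|_\varepsilon,\qquad|\Psi(x,y)-h'(x)y|\lesssim|x|_\varepsilon y^2 .
\end{equation}
The first bound follows from $\Psi(x,y)=\int_0^x\int_0^yh''(u+v)dv\,du$. The second follows from the first and the symmetry of $\Psi$ if $|x|\le|y|$, and from Taylor's formula otherwise.

Let $Z=X-X^c$. Put $z_s=Z_s-Z_{(i-1)\Delta_n}$ for $s\in((i-1)\Delta_n,i\Delta_n]$, and $m_n^2=\sup_sE|z_s|_\varepsilon^2$. Such an interval contains an atom of $\mu$ with $\gamma>\varepsilon$ with probability at most $\Delta_n\lambda(\gamma>\varepsilon)$. The other jumps, compensated, have variance at most $\Delta_n\int_{\gamma\le\varepsilon}\gamma^2d\lambda$, and the remaining drift is $O(\Delta_n)$ for fixed $\varepsilon$. Hence $\limsup_nm_n^2/\Delta_n\lesssim\int|\gamma|_\varepsilon^2d\lambda$.

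Let $T'=\Delta_n\lfloor T/\Delta_n\rfloor$. The jumps in $(T',T]$ contribute $O(\Delta_n)$ to the expectation in \eqref{aim}. By It\^o's formula, the rest of the variable there equals
\[
\sum_{i\le T/\Delta_n}\Psi(\Delta_i^nX^c,\Delta_i^nZ)+\int_0^{T'}h'(z_{s-})dZ_s+\sum_{s\le T'}\{\Psi(z_{s-},\Delta Z_s)-h'(z_{s-})\Delta Z_s\}.
\]
Since $[X^c,Z]=0$, integration by parts gives $E(\Delta_i^nX^c\Delta_i^nZ)^2\lesssim\Delta_n^2$. We also have $E(\Delta_i^nX^c)^4\lesssim\Delta_n^2$. By \eqref{Psi} and the Cauchy--Schwarz inequality, the first term has $L^1$ norm $\lesssim m_n$. So does the second, by the It\^o isometry, and so does the third, by \eqref{Psi} and compensation. This proves \eqref{aim}.\qed

\subsection{Proof of Proposition \ref{sampling}}

(a) The mesh condition covers $t_0$. Fix $a$ with $\frac34\vee(\frac12+\kappa)<a<1$, put $\tau'_p=\tau_p\wedge\Delta_n^a$, and write $E_p=E[\,\cdot\,|\mathcal G_{t_p}]$. Let $\pi$ be the first $p$ with $\tau_p\ne\tau'_p$. Then
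\[
E\sum_{p\le\pi\wedge N}E_p1_{\{\tau_p\ne\tau_p'\}}=P(\pi\le N)\to0,
\]
so $\sum_{p\le N}E_p1_{\{\tau_p\ne\tau'_p\}}\to^P0$. For $p\notin\mathcal N^n$,
\[
0\le\Delta_nG^n_{t_p}-E_p\tau'_p\le\sqrt{\Delta_n}\,E_p1_{\{\tau_p\ne\tau'_p\}}+E_p(\tau_p-\sqrt{\Delta_n})^+ .
\]
Therefore the sum of $|E_p\tau'_p-\Delta_nG_{t_p}|$ over at most $k$ indices $p\le N$ is uniformly $o_P(\sqrt{\Delta_n})$; the indices in $\mathcal N^n$ contribute only $O_P(\Delta_n^{a-\kappa})$. For $j-i\le k$, Azuma's inequality gives
\[
P\Big(\Big|\sum_{p=i}^{j-1}(\tau'_p-E_p\tau_p')\Big|>\varepsilon\sqrt{\Delta_n}\Big)\le2\exp\big(-\varepsilon^2\Delta_n^{1-2a}/(2k)\big).
\]
As $a>3/4$, a union bound proves [S] with the extra restriction $j\le\Delta_n^{-2}$. With probability tending to one, every block of $k$ durations in this range then has length at least $\frac12k\Delta_n\inf_{[0,T]}G$. Thus $N\wedge\Delta_n^{-2}=O_P(\Delta_n^{-1})$, and the restriction can be dropped.

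(b) Take $X=B$, no noise, $\lambda=0$, $\Delta_n=1/n$ and $t_0=0$. Let
\[
\tau_p=\frac1{2n}+\frac n2e^n_p,
\]
where the $e_p^n$ are independent Bernoulli variables with mean $n^{-2}$, independent of $B$. Use the canonical product space, with the filtration generated by $B$ and the counting processes of the observation times. Then $\tau_p$ is independent of $\mathcal G_{t_p}$ and has mean $1/n$. With probability $1-O(1/n)$, all durations up to any given time equal $1/(2n)$. So the printed assumptions hold with $G^n=G=1$ and $\mathcal N^n=\emptyset$, whereas [S] holds with $G=1/2$. By Theorem \ref{main}, the limiting variance of the first component is half the value that \eqref{clt} gives for $G=1$.\qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Localization}

The assertion concerns only $\mathcal F$-conditional laws. We may therefore alter the model on events in $\mathcal F$ of arbitrarily small probability, and generate the noise from the altered model. Besides \eqref{SH}, we may assume that $G$, $1/G$ and $\int u^4Q_t(du)$ are bounded: put $G=1$ and switch off the noise from a suitable stopping time $\rho$ on, where $P(\rho\le T)$ is small. We also set $b,\sigma,\delta$ and the noise to zero outside $[0,T]$. At negative times let $X$ and the filtrations be constant and let $G=1$. Put $t_j=j\Delta_n$ for $j<0$.

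Choose $\eta=\eta_n\to0$ so slowly that $\eta\ge k\Delta_n\|G\|_\infty+|k^2\Delta_n-\theta^2|$ and that, on $\{\rho>T\}$ and outside an event of vanishing probability,
\begin{equation}\label{SS}
\max_{j-k\le i<j}\Big|t_j-t_i-\Delta_n\sum_{p=i}^{j-1}G_{t_p}\Big|\le\eta/k
\end{equation}
for all $j\le N+1$. Keep the negative times, and define new stopping times $t'_j$, $j\ge0$, recursively. If they satisfy \eqref{SS} at all indices below $j$, put $t'_j=t_j\wedge(t'_{j-1}+3\eta/k)$. Otherwise put $t'_j=t'_{j-1}+\Delta_nG_{t'_{j-1}}$. A step of length $3\eta/k$ violates \eqref{SS}, so the old and new times agree before the first violation. The new times satisfy \eqref{SS} at every index with $4\eta$ in place of $\eta$.

After renaming, we may thus assume that \eqref{SS} holds surely for all $j\in\mathbb Z$. With $d_j=t_j-t_{j-1}+k^{-2}$, it follows for large $n$ that
\begin{equation}\label{win}
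d_j\lesssim\eta/k,\qquad k^{-1}\lesssim t_{i+k}-t_i\le\sum_{j=i+1}^{i+k}d_j\lesssim k^{-1}.
\end{equation}

\subsubsection{Notation and estimates}

Sums over $i$ run over $|i|\le Kk^2$, where the constant $K$ is so large that all windows $[t_i,t_{i+k}]$ meeting $[0,T]$ are included. Put $x_j=X_{t_j}-X_{t_{j-1}}$ and
\[
\xi_j=\binom{x_j}{\epsilon_{j-1}/k},\quad w_p=\binom{g_p}{k(g_{p-1}-g_p)},\quad y_{ij}=w_{j-i}^\top\xi_j,\quad s_{ij}=\sum_{l<j}y_{il},\quad s_i^*=\max_j|s_{ij}| .
\]
Then $\overline Y_i=\sum_jy_{ij}$. The sequence $(w_p)$ vanishes outside $1\le p\le k$. It is bounded and has bounded total variation, uniformly in $n$.

We use the filtration $\mathcal H_j=\mathcal F_{t_j}\vee\sigma(\epsilon_l:l<j)$. When $\delta=0$ we replace $\mathcal F_{t_j}$ by $\mathcal G_{t_j}$; this is allowed because $B$ remains a Brownian motion for $(\mathcal G_t)$ \citep[Proposition 2.1.10]{JP}. The $\mathcal F$-conditional law of $(\epsilon_l)_{l<j}$ is $\mathcal F_{t_j}$-measurable. Hence including the past noise does not change conditional expectations of $\mathcal F$-measurable variables.

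\medskip\noindent\textit{Moment bounds.} The Burkholder--Davis--Gundy inequalities and \eqref{win} give
\begin{equation}\label{mom}
E(s_i^*)^2+E(s_i^*)^4\lesssim k^{-1},\qquad\text{and}\qquad E(s_i^*)^4\lesssim k^{-2}\ \text{ if }\delta=0 .
\end{equation}
For $H_i\ge0$ and $p\ge1$, H\"older's inequality and \eqref{win} give
\begin{equation}\label{overlap}
\sum_j\Big(\sum_{i=j-k}^{j-1}H_i\Big)^pd_j\lesssim k^{p-2}\sum_iH_i^p .
\end{equation}
For predictable vectors $h_j$, both $E(\sum_jh_j^\top\xi_j)^2$ and $E\sum_j(h_j^\top\xi_j)^2$ are $\lesssim E\sum_j|h_j|^2d_j$. This follows from orthogonality for the martingale part and from the Cauchy--Schwarz inequality for the drift. Together with \eqref{overlap} and \eqref{win}, it shows that for $\mathcal H_{j-1}$-measurable $H_{ij}$,
\begin{equation}\label{L2}
E\Big(\sum_{i,j}H_{ij}y_{ij}\Big)^2\lesssim\sum_iE\max_jH_{ij}^2,\qquad E\sum_jH_{ij}^2y_{ij}^2\lesssim k^{-1}E\max_jH_{ij}^2 .
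\end{equation}

For a time $S$ define $J=J(S)$ by $t_{J-1}<S\le t_J$. If $S$ is deterministic, or if $\delta=0$ and $S$ is $\mathcal G_0$-measurable, then
\begin{equation}\label{loc}
\sum_{|i-J|\le2k}\overline Y_i^2=O_P(1).
\end{equation}
Indeed, summation by parts bounds each $|\overline X_i|$ here by a constant times the oscillation of $X$ on $[S-c/k,S+c/k]$, for a constant $c$. This oscillation is $O_P(k^{-1/2})$ by Doob's inequality. The noise part of $\overline Y_i$ has $\mathcal F$-conditional variance $\lesssim1/k$.

\medskip\noindent\textit{Freezing the coefficients.} Let $a$ be a bounded process whose paths have one-sided limits. Let $\varrho(i,l)$ be $\eta$ plus the oscillation of $(a,G,\alpha)$ on $[t_i,t_l]$. If $(f_j)$ is bounded with bounded total variation and $0\le l-i\le2k$, then \eqref{SS} and summation by parts give, pathwise,
\begin{equation}\label{freeze}
\Big|k\sum_{j=i+1}^lf_j\int_{t_{j-1}}^{t_j}a_sds-\theta^2a_{t_i}G_{t_i}\frac1k\sum_{j=i+1}^lf_j\Big|\lesssim\varrho(i,l).
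\end{equation}
For each path, finitely many points cut a compact interval into open pieces with arbitrarily small oscillation, and each point lies in $O(k)$ windows. So bounded convergence gives
\begin{equation}\label{osc}
k^{-2}\sum_iE\varrho(i,i+k)^2\to0 .
\end{equation}
If $a$ vanishes outside $[0,T]$, apply \eqref{freeze} to $a/G$ with $f_j=1$ and $l=i+k$, and sum over $i$. This yields
\begin{equation}\label{riem}
k^{-2}\sum_ia_{t_i}\to^P\theta^{-2}\int_0^T\frac{a_s}{G_s}ds .
\end{equation}

\begin{lem}\label{avg}
For each $i$ let $(M_{ij})_{i\le j\le i+k}$ be an $(\mathcal H_j)$-martingale starting at zero, whose final value $M_i$ satisfies $EM_i^2\lesssim1$. Let $(\beta_{ij})_{i<j\le i+k}$ be adapted with $|\beta_{ij}|\lesssim kd_j$, and put $\beta_i=\sum_j\beta_{ij}$. Let $\hat\beta_i$ be $\mathcal H_i$-measurable with $|\hat\beta_i|\lesssim1$. Then
\[
E\Big|k^{-2}\sum_iM_i\beta_i\Big|+E\Big|k^{-2}\sum_{i,j}M_{i,j-1}\beta_{ij}\Big|\lesssim\sqrt\eta+\Big(k^{-2}\sum_iE(\beta_i-\hat\beta_i)^2\Big)^{1/2}.
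\]
\end{lem}

\begin{proof}
Write $m_{ij}=M_{ij}-M_{i,j-1}$. We have $M_i\beta_i=M_i(\beta_i-\hat\beta_i)+M_i\hat\beta_i$ and
\[
\sum_jM_{i,j-1}\beta_{ij}=M_i(\beta_i-\hat\beta_i)-\sum_j\beta_{ij}m_{ij}+\sum_j\Big(\hat\beta_i-\sum_{l<j}\beta_{il}\Big)m_{ij}.
\]
In each identity the last term is bounded in $L^2$, $\mathcal H_{i+k}$-measurable and centered given $\mathcal H_i$. Two such terms are orthogonal when their indices $i$ differ by at least $k$. Hence $k^{-2}$ times their sum has $L^2$ norm $\lesssim k^{-1/2}\lesssim\sqrt\eta$. For the other terms use the Cauchy--Schwarz inequality and $\sum_j\beta_{ij}^2\lesssim\eta$.
\end{proof}

\subsubsection{Main body}

\noindent\textit{Step 1) Telescoping.} Put $v_2=\psi_2[X,X]_T+\psi_1k^{-2}\sum_j\epsilon_j^2$, $v_3=\psi_3\sum_{s\le T}(\Delta X_s)^3$ and
\[
D_r(X)=k^{-1/2}\sum_i\overline Y_i^r-\sqrt k\,v_r,\qquad r=2,3 .
\]
By \eqref{loc} at $S=0$ and $S=T$, the indices outside $[0,N-k+1]$ contribute $O_P(k^{-1/2})$. Conditioning on $\mathcal F$ shows that $\sum_{j=1}^N(Y_{t_j}-Y_{t_{j-1}})^2=2\sum_j\epsilon_j^2+O_P(k)$. Since $\Delta_n^{-1/4}\sim\sqrt{k/\theta}$, it suffices to prove
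\begin{equation}\label{goal}
(D_2(X)/\psi_2,\ D_3(X)/\psi_3)^\top\to^{\mathcal S}(\theta\Gamma)^{1/2}\zeta .
\end{equation}

We claim that $k^{-1}\sum_{i,j}y_{ij}^r=v_r+o_P(k^{-1/2})$. The left side is a linear combination of the sums $\sum_jx_j^{r-l}(\epsilon_{j-1}/k)^l$, $0\le l\le r$, with coefficients $\binom rl\int g^{r-l}(-g')^l+O(1/k)$. We have $\sum_jx_j^2=O_P(1)$ and $\sum_j|x_j|=O_P(k)$. Conditioning on $\mathcal F$ then shows that the sums with $l\ge1$ are $O_P(1/k)$, except for $l=r=2$, which gives the noise term of $v_2$. For $l=0$, put $u_s=X_{s-}-X_{t_{j-1}}$ on $(t_{j-1},t_j]$. It\^o's formula gives
\[
\sum_jx_j^2-[X,X]_T=2\int u\,dX,\qquad\sum_jx_j^3-\sum_{s\le T}(\Delta X_s)^3=3\int u^2dX+3\int u\,d[X,X].
\]
By \eqref{win}, $|u_s|$ is at most the oscillation of $X$ on a deterministic interval of length $O(\eta/k)$. So $Eu_s^2+Eu_s^4\lesssim\eta/k$, and the integrals are $O_P(\sqrt{\eta/k})$. This proves the claim.

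Now telescope $\overline Y_i^r=\sum_j\{(s_{ij}+y_{ij})^r-s_{ij}^r\}$. We obtain $D_r(X)=R_r(X)+o_P(1)$, where
\begin{equation}\label{R}
R_2(X)=\frac2{\sqrt k}\sum_{i,j}s_{ij}y_{ij},\qquad R_3(X)=\frac3{\sqrt k}\sum_{i,j}\big(s_{ij}^2y_{ij}+s_{ij}y_{ij}^2\big).
\end{equation}
This holds for every process of the localized form \eqref{SH}, with the same times and noise.

\medskip\noindent\textit{Step 2) Small jumps.} Take $\varepsilon>0$ with $\bar\gamma=\int_{\gamma\le\varepsilon}\gamma^2d\lambda\le1$. Put $X''=(\delta1_{\{\gamma\le\varepsilon\}})\star(\mu-\nu)$ and $X'=X-X''$. Split $y=y'+y''$ and $s=s'+s''$ accordingly, assigning the noise to $X'$. The bounds \eqref{L2} and the first bound in \eqref{mom} hold for $X'$, and they hold for $X''$ with an extra factor $\bar\gamma$. The constants do not depend on $\varepsilon$. Omitting indices, write
\[
s^{r-1}y-s'^{\,r-1}y'=s^{r-1}y''+(s^{r-1}-s'^{\,r-1})y',\qquad sy^2-s'y'^2=(s''y)y+(s'y'')(y+y').
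\]
By \eqref{mom} and the Cauchy--Schwarz inequality, $E\max_j(s_{ij}^{r-1}-s_{ij}'^{\,r-1})^2\lesssim\bar\gamma^{1/2}/k$. So by \eqref{L2} the first expression, summed over $i$ and $j$, has second moment $\lesssim k\bar\gamma^{1/2}$. For the second expression, \eqref{L2} gives
\[
E\sum_j\{(s''y)^2+(s'y'')^2\}\lesssim\bar\gamma k^{-2},\qquad E\sum_j(y^2+y'^2)\lesssim k^{-1}.
\]
Its sum over $i$ and $j$ therefore has $L^1$ norm $\lesssim(k\bar\gamma)^{1/2}$. Altogether, uniformly in $n$ and $\varepsilon$,
\begin{equation}\label{small}
E|R_r(X)-R_r(X')|\lesssim\bar\gamma^{1/4}.
\end{equation}

\medskip\noindent\textit{Step 3) Large jumps.} Fix $\varepsilon$, and let $S_1<S_2<\cdots$ be the times of the atoms of $\mu$ in $\{\gamma>\varepsilon\}$, if any. They are $\mathcal G_0$-measurable. We have $X'=X^\circ+\sum_q\Delta X_{S_q}1_{[S_q,\infty)}$, where $X^\circ$ has the form \eqref{SH} with $\delta=0$. Put $Y^\circ_{t_j}=X^\circ_{t_j}+\epsilon_j$ and
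\[
L_r(S)=k^{-1/2}\sum_ig_{J(S)-i}^{r-1}\overline{Y^\circ}_i .
\]
Almost surely, for large $n$ no window contains two of the $S_q\le T$. In the windows containing $S_q$, expand $(\overline{Y^\circ}_i+g_{J(S_q)-i}\Delta X_{S_q})^r$. Using $k^{-1}\sum_pg_p^r=\psi_r+O(1/k)$, and \eqref{loc} for the remaining term when $r=3$, we get
\begin{equation}\label{big}
D_r(X')=D_r(X^\circ)+r\sum_{S_q\le T}(\Delta X_{S_q})^{r-1}L_r(S_q)+o_P(1).
\end{equation}

\begin{pro}\label{cont}
We have $D_3(X^\circ)\to^P0$. For each $m$, the variable $D_2(X^\circ)$ and the vectors $(L_2(S_q),L_3(S_q))$, $q\le m$, converge jointly and stably. Given $\mathcal F$, their limits are independent and centered Gaussian, with variance $\theta\psi_2^2\Gamma^c$ and covariance matrices $\theta\Lambda_{S_q}$, respectively.
\end{pro}

The jump sizes are $\mathcal F$-measurable, and $P(S_m\le T)\to0$ as $m\to\infty$. Hence \eqref{big} and Proposition \ref{cont} prove \eqref{goal} for $X'$, with the sum in $\Gamma$ restricted to the $S_q$. As $\varepsilon\to0$, this matrix tends to $\Gamma$ and $\bar\gamma\to0$. So \eqref{small} gives \eqref{goal} for $X$. It remains to prove the proposition.

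\begin{proof}[Proof of Proposition \ref{cont}]
We drop the superscript $\circ$.

\medskip\noindent\textit{(i) Change of measure.} Let $\Xi_n=c_0D_2(X)+\sum_{q\le m}\sum_rc_{qr}L_r(S_q)$ with real constants $c_0,c_{qr}$. Let $\Sigma$ be the asserted conditional variance of its limit; it is bounded. We must show that $E[Fe^{\mathrm i\Xi_n}]\to E[Fe^{-\Sigma/2}]$ for bounded $\mathcal F$-measurable $F$, and by linearity we may take $1\le F\le2$. From now on we work under the probability whose density is proportional to $Fe^{-\Sigma/2}$, and we denote it again by $P$. The goal becomes
\begin{equation}\label{one}
E\,e^{\mathrm i\Xi_n+\Sigma/2}\to1 .
\end{equation}
The change preserves convergence in probability, all pathwise bounds, and the law of the noise given $\mathcal F$. By Girsanov's theorem \citep[Theorem III.3.24]{JS}, we now have $X=X_0+A+\int\sigma\,dB'$. Here $B'$ is a $(\mathcal G_t)$-Brownian motion and $A=\int_0^\cdot a_sds$, where $a$ is progressive, vanishes outside $[0,T]$ and satisfies $\|a\|^2=\int a_s^2ds<\infty$ almost surely.

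\medskip\noindent\textit{(ii) The drift.} Put $V=Y-A$. Since $\overline A_i^2\lesssim k^{-1}\int_{t_i}^{t_{i+k}}a_s^2ds$, we have $\sum_i\overline A_i^2\lesssim\|a\|^2$ and $\max_i|\overline A_i|=o(k^{-1/2})$. Also $E\sum_i\overline V_i^2\lesssim k$ by \eqref{mom}. Removing $A$ thus changes $D_3$ and $L_r(S_q)$ by $o_P(1)$. It changes $D_2$ by $2k^{-1/2}\sum_i\overline A_i\overline V_i+o_P(1)$.

This cross term is linear in $a$, and its absolute value is $\lesssim\|a\|(k^{-1}\sum_i\overline V_i^2)^{1/2}$. Truncating $a$ and averaging it over short past intervals approximates it pathwise in $\|\cdot\|$. So, to show that the cross term vanishes, we may take $a$ bounded, continuous and adapted. Apply Lemma \ref{avg} to the martingale of partial sums of $M_i=\sqrt k\,\overline V_i$, with
\[
\beta_{ij}=kg_{j-i}\int_{t_{j-1}}^{t_j}a_sds,\qquad\hat\beta_i=\theta^2a_{t_i}G_{t_i}\int_0^1g .
\]
By \eqref{freeze} and \eqref{osc}, the cross term tends to zero in probability. We may therefore assume $A=0$.

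The $\xi_j$ are now martingale differences. So are the matrices $\xi_j\xi_j^\top-C_j$, where
\[
C_j=\operatorname{diag}\Big(\int_{t_{j-1}}^{t_j}\sigma_s^2ds,\ k^{-2}\alpha_{t_{j-1}}\Big).
\]
We have $|C_j|\lesssim d_j$ and $E[|\xi_j|^4|\mathcal H_{j-1}]\lesssim E[d_j^2|\mathcal H_{j-1}]$. Hence, for predictable matrices $H_j$,
\begin{equation}\label{rep}
E\Big(\sum_j\operatorname{tr}\{H_j(\xi_j\xi_j^\top-C_j)\}\Big)^2+E\sum_j|H_j|^2|\xi_j|^4\lesssim\frac\eta kE\sum_j|H_j|^2d_j .
\end{equation}
For integers $0\le u<k$ put
\[
\beta^u_{ij}=k\,w_{j-i}^\top C_jw_{j-i-u},\qquad\hat\beta_i^u=\theta^2\sigma_{t_i}^2G_{t_i}\phi_{g,g}(u/k)+\alpha_{t_i}\phi_{g',g'}(u/k).
\]
Applying \eqref{freeze} to $\sigma^2$ gives $|\beta_i^u-\hat\beta_i^u|\lesssim\varrho(i,i+k)$. By \eqref{osc}, the bound in Lemma \ref{avg} tends to zero for these weights, uniformly in $u$.

\medskip\noindent\textit{(iii) The cube.} The first part of $R_3$ in \eqref{R} has second moment $\lesssim k^{-1}\sum_iE(s_i^*)^4\lesssim k^{-1}$, by \eqref{L2} and \eqref{mom}. The second part is $3\sum_j\xi_j^\top H_j\xi_j$ with $H_j=k^{-1/2}\sum_is_{ij}w_{j-i}w_{j-i}^\top$. By \eqref{overlap} and \eqref{mom}, $E\sum_j|H_j|^2d_j\lesssim1$. So by \eqref{rep} this part equals
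\[
3k^{-2}\sum_{i,j}\sqrt k\,s_{ij}\beta_{ij}^0+o_P(1),
\]
which tends to zero by Lemma \ref{avg}. Thus $D_3(X)\to^P0$.

\medskip\noindent\textit{(iv) The bracket of the square.} We have $R_2=2\sum_jU_j^\top\xi_j$ with the predictable vectors $U_j=k^{-1/2}\sum_is_{ij}w_{j-i}$. By \eqref{overlap} and \eqref{mom},
\begin{equation}\label{U4}
E\sum_j|U_j|^4d_j\lesssim1 .
\end{equation}
Grouping pairs of windows by their lag gives
\[
\sum_jU_j^\top C_jU_j=\frac1k\sum_{|u|<k}\Theta_{|u|},\qquad\Theta_u=k^{-2}\sum_{i,j}ks_{ij}s_{i+u,j}\beta_{ij}^u .
\]
For each $u$, the formula $M_{i,j-1}=ks_{ij}s_{i+u,j}-\sum_{l<j}\beta_{il}^u$ defines martingales, and they are bounded in $L^2$ by \eqref{mom}. Lemma \ref{avg} yields
\[
\Theta_u=k^{-2}\sum_i\Big\{\sum_jM_{i,j-1}\beta^u_{ij}+\frac12(\beta_i^u)^2-\frac12\sum_j(\beta^u_{ij})^2\Big\}=\frac1{2k^2}\sum_i(\hat\beta_i^u)^2+o(1)
\]
in $L^1$, uniformly in $u$. Expanding the square and using \eqref{riem}, we conclude that
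\begin{equation}\label{br1}
4\sum_jU_j^\top C_jU_j\to^P\frac4{\theta^2}\int_0^T\!\!\int_0^1\big(\theta^2\sigma_s^2G_s\phi_{g,g}(y)+\alpha_s\phi_{g',g'}(y)\big)^2dy\,\frac{ds}{G_s}=\theta\psi_2^2\Gamma^c .
\end{equation}

\medskip\noindent\textit{(v) The brackets at a jump.} Let $S=S_q$ and $J=J(S)$; almost surely $S\notin\{0,T\}$. The index $J$ is not known in advance, so we replace it by the forecast
\[
\hat J=I+2k,\qquad I=\min\{j\ge0:t_j+2k\Delta_nG_{t_j}\ge S\}.
\]
Since $S$ is $\mathcal G_0$-measurable, $I$ is an $(\mathcal H_j)$-stopping time. By \eqref{win}, $0\le J-I\lesssim k$. For $0<J-j\lesssim k$ we have $G_{t_j}=G_{S-}+o(1)$, and \eqref{SS} gives $S-t_j=(J-j)\Delta_nG_{S-}+o(1/k)$. Hence $\hat J-J=o(k)$ pathwise. As $g$ is Lipschitz, \eqref{loc} and the Cauchy--Schwarz inequality show that replacing $J$ by $\hat J$ changes $L_r(S)$ by $o_P(1)$. That is,
\[
L_r(S)=\sqrt k\sum_j(\ell^r_{j-\hat J})^\top\xi_j+o_P(1),\qquad\ell_u^r=\frac1k\sum_pg_p^{r-1}w_{p+u}.
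\]
The sequence $\ell^r$ vanishes for $|u|\ge k$, so these coefficients are predictable. It is bounded and has bounded total variation. Up to $O(1/k)$, it equals
\[
(\phi_{g^{r-1},g},-\phi_{g^{r-1},g'})^\top(u/k)\ \text{ for }0\le u<k,\qquad(\phi_{g,g^{r-1}},-\phi_{g',g^{r-1}})^\top(-u/k)\ \text{ for }-k<u<0 .
\]
Apply \eqref{freeze} separately to $\hat J-k<j<J$ and to $J<j<\hat J+k$. The corresponding time intervals shrink to $S$ from the left and from the right, and the term $j=J$ is $O(\eta)$. We obtain, pathwise,
\begin{equation}\label{br2}
k\sum_j(\ell^r_{j-\hat J})^\top C_j\,\ell^{r'}_{j-\hat J}\to\theta\Lambda_S^{rr'} .
\end{equation}

\medskip\noindent\textit{(vi) Conclusion.} We have shown that $\Xi_n=\sum_j\zeta_j+o_P(1)$ for the martingale differences
\[
\zeta_j=h_j^\top\xi_j,\qquad h_j=2c_0U_j+\sqrt k\sum_{q,r}c_{qr}\ell^r_{j-\hat J_q}.
\]
By \eqref{U4} and \eqref{win}, $E\sum_j|h_j|^4d_j\lesssim k$. So \eqref{rep} with $H_j=h_jh_j^\top$ gives $E\sum_j\zeta_j^4\to0$ and $\sum_j\zeta_j^2=\sum_jh_j^\top C_jh_j+o_P(1)$. The terms belonging to different $q$ eventually have disjoint supports. By H\"older's inequality, \eqref{U4} and \eqref{win}, their cross terms with $U_j$ are
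\[
\lesssim\sqrt k\sum_{|j-\hat J_q|<k}|U_j|d_j=O_P(k^{1/2-3/4})=o_P(1).
\]
Thus \eqref{br1} and \eqref{br2} give $\sum_j\zeta_j^2\to^P\Sigma$.

Take a constant $c>\|\Sigma\|_\infty$ and form McLeish's product
\[
\Pi_n=\prod_j\big(1+\mathrm i\zeta_j1_{\{\sum_{l<j}\zeta_l^2\le c\}}\big).
\]
The bound $|\Pi_n|^2\le e^c(1+\max_j\zeta_j^2)$ shows that $(\Pi_n)$ is bounded in $L^2$, and $E\Pi_n=1$ by the martingale property. Since $1+\mathrm ix=\exp(\mathrm ix+x^2/2+O(|x|^3))$ near zero and $\max_j|\zeta_j|\to^P0$, we have $\Pi_n-e^{\mathrm i\Xi_n+\Sigma/2}\to0$ in probability, and hence in $L^1$. This proves \eqref{one}, and with it the proposition and Theorem \ref{main}.
\end{proof}

\end{document}
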